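\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\diam}{\operatorname{diam}_0}
\newcommand{\Ric}{\operatorname{Rc}^s}
\newcommand{\bRc}{\overline{\operatorname{Rc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Sharp Bonnet-Myers estimates in subRiemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C20, 53C12}
\keywords{SubRiemannian geometry, Bonnet-Myers theorem, Sasakian manifolds, totally geodesic foliations}

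\begin{abstract}
For a normal subRiemannian manifold of corank one, we show that the classical Myers bound for a Riemannian extension holds, with the same constant, for the subRiemannian diameter. Equality occurs only on round spheres. This gives the sharp form of the Bonnet-Myers theorem of Baudoin-Garofalo and Hladky in corank one, and in particular for all Sasakian manifolds. We also estimate the diameter when normality fails. Next we treat strictly normal manifolds of any corank with integrable vertical bundle. We show that the Baudoin-Garofalo curvature bounds imply that the diameter is at most $\pi\sqrt{d/\rho_1}\,(1+C\kappa/\rho_2)$. Finally we prove that this is optimal, up to the absolute constant $C$, for every value of $\kappa/\rho_2$.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Myers bounds the diameter of a complete Riemannian manifold in terms of a positive lower bound for its Ricci curvature. The constant is sharp, and Cheng \cite{Cheng} showed that only the round sphere attains it. On a subRiemannian manifold distances are measured along horizontal curves, and they can be much larger than the distances of a Riemannian extension.

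Baudoin and Garofalo introduced a subRiemannian Ricci tensor together with three associated bounds $\rho_1,\rho_2,\kappa$, which we recall in Definition \ref{D:bounds}. Write $d$ for the rank of the horizontal bundle and $k=\kappa/\rho_2$. Using the heat semigroup, they estimated the subRiemannian diameter by
\begin{equation}\label{E:BG}
\diam M\le \pi\sqrt{d/\rho_1}\cdot 2\sqrt{3(1+k)(1+3k/2)},
\end{equation}
see \cite[Theorem 10.1]{BG} and \cite[Theorem 6.1]{B}. Hladky \cite{H} extended their compactness theorem to strictly normal manifolds with integrable vertical bundle. In corank one he also deduced it from the classical Myers theorem, remarking that this proof gives no estimate for the subRiemannian diameter. He conjectured an analogue for manifolds that are nearly strictly normal.

Later work on these tensors has bounded the diameters of Riemannian extensions \cite{BGKT}, most recently without normality \cite{BY}. Sharp subRiemannian bounds are known under hypotheses of a different kind, which control the curvature on parts of the horizontal bundle that depend on the direction of a geodesic \cite{ABR,BGKT,BGRV,G,RS}. Under a bound on the Ricci tensor alone, the best results we know are \eqref{E:BG} and, for Sasakian manifolds of dimension $2n+1$, the estimate $2\pi\sqrt{(2n-1)/\rho_1}$ of Nitta and Sekiya \cite{NS}. The latter is attained by the standard sphere only when $n=1$.

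In this paper we first show that, for a normal structure of corank one, the Riemannian Myers bound is also a bound for the subRiemannian diameter (Theorem \ref{T:one}). Under the hypotheses of \cite{H} in corank one, this gives
\begin{equation}\label{E:sharp}
\diam M\le \pi\sqrt{d/\rho_1}\cdot\sqrt{1+k/2}.
\end{equation}
Equality holds for the Hopf fibration of every odd-dimensional sphere and characterizes these fibrations. For Sasakian manifolds the bound is $\pi\sqrt{(2n+2)/\rho_1}$. In particular a complete Sasaki-Einstein manifold has subRiemannian diameter at most $\pi$. The estimate is stable when normality nearly holds, which gives a quantitative form of Hladky's conjecture in corank one.

One would like \eqref{E:sharp} to hold in every corank, but we shall see that this is false. What holds in general is
\begin{equation}\label{E:general}
\diam M\le \pi\sqrt{d/\rho_1}\cdot\min\Big\{1+110k,\ \sqrt2\,\Big(1+\frac{16k}{\pi^2}\Big)\Big\}
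\end{equation}
(Theorem \ref{T:general}). This improves \eqref{E:BG} by a factor of at least $1.8$ for all $k$. As $k\to0$ it replaces the constant $2\sqrt3$ by the optimal constant $1$. Moreover, for no $k$ can the minimum be replaced by a number smaller than $1+k/30$. We do not determine the exact constant in higher corank.

In section 2 we recall the basic connection and compute two examples. In section 3 we treat corank one by a continuation argument in the space of paths. In section 4 we derive index inequalities for the Riemannian approximations in any corank. In section 5 we integrate these to prove \eqref{E:general} and discuss its optimality.

\section{SubRiemannian manifolds and the Baudoin-Garofalo Tensor}

We use the terminology of \cite{H}. An sRC-manifold is a manifold with a splitting $TM=HM\oplus VM$ and an inner product $g_0$ on $HM$. A metric extension is a Riemannian metric $g=g_0\oplus g_1$. \emph{Throughout, $M$ is connected and $g$ is complete.} We write $A=A_0+A_1$ for the horizontal and vertical parts of a vector, and set $d=\dim HM\geq 1$ and $m=\dim VM\ge1$. The letters $E_1,\dots,E_d$ denote a horizontal orthonormal frame.

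The basic connection of \cite{H} is the unique metric connection $\nabla$ with the following properties: $HM$ and $VM$ are parallel, $\tor(HM,HM)\subseteq VM$, $\tor(VM,VM)\subseteq HM$, and for horizontal $X$ and vertical $Z$ the maps $\tor(\cdot,Z)_0$ on $HM$ and $\tor(\cdot,X)_1$ on $VM$ are symmetric. Its curvature is $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$, and $\Ric(A,B)=\sum_i\ip{R(A,E_i)E_i}{B}$.

\begin{definition}
The complement $VM$ is normal if $\mathcal L_Zg$ vanishes on $HM\times HM$ for all vertical $Z$. The metric is $1$-normal if $\mathcal L_Xg$ vanishes on $VM\times VM$ for all horizontal $X$. It is strictly normal if both conditions hold.
\end{definition}

The first two conditions say, respectively, that the horizontal and the vertical part of the mixed torsion $\Theta=\tor|_{HM\times VM}$ vanishes.

\begin{definition}\label{D:bounds}
The Baudoin-Garofalo tensor is given by
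\[
\mathcal R(A,A)=\Ric(A_0,A_0)+\sum_i\ip{A_1}{(\nabla_{E_i}\tor)(A_0,E_i)}+\frac14\sum_{i,j}\ip{\tor(E_i,E_j)}{A_1}^2 .
\]
We say that $M$ has bounds $(\rho_1,\rho_2,\kappa)$ if these constants are positive and, for all $A$,
\[
\mathcal R(A,A)\ge\rho_1|A_0|^2+\rho_2|A_1|^2,\qquad \sum_i|\tor(E_i,A_0)|^2\le\kappa|A_0|^2 .
\]
We then set $k=\kappa/\rho_2$.
\end{definition}

The constant $\kappa$ used in \cite{H}, namely $d$ times the supremum of $|\tor(X,Y)|^2$ over unit horizontal vectors, is always admissible here. Tracing the first inequality over $VM$ and the second over $HM$ gives
\begin{equation}\label{E:m}
m\le kd/4.
\end{equation}
The first inequality also shows that $HM$ bracket generates at step $2$.

For $\ve>0$ let $\delta_\ve$ be the distance of $g_\ve=g_0\oplus\ve^{-1}g_1$, so that $\delta_1$ is the distance of $g$. As $\ve\downarrow0$ these increase to the subRiemannian distance $\delta_0$, the infimum of the lengths of horizontal Lipschitz paths. We write $\diam M=\sup\delta_0$. The horizontal and vertical lengths of a path $c$ are
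\[
a(c)=\int|c'_0|,\qquad \sigma(c)=\int|c'_1| .
\]

\begin{example}\label{X:Hopf}
On a Sasakian manifold of dimension $2n+1$, the metric is strictly normal and $\nabla$ is the Tanaka-Webster connection. The torsion is parallel. If $\Ric\ge\rho_1>0$ on $HM$, then $M$ has bounds $(\rho_1,2n,4)$, so $k=2/n$. For the unit sphere $S^{2n+1}$ with its Hopf fibration we can take $\rho_1=2n+2$, and $\diam S^{2n+1}\ge\pi$ because $\delta_0\geq\delta_1$.
\end{example}

\begin{example}\label{X:SO}
Let $d\ge3$ be odd. Give $M=SO(d+1)$ the bi-invariant metric for which the matrices $e_i\wedge e_j$, $0\le i<j\le d$, are orthonormal. Let $HM$ be spanned by the left-invariant fields $E_i=e_0\wedge e_i$. Then $VM$ is tangent to the totally geodesic fibres of a Riemannian submersion onto the unit sphere $S^d$. We have $\tor(E_i,E_j)=\pm e_i\wedge e_j$ and $\nabla_{E_i}\tor=0$. Thus $M$ has bounds $(d-1,\frac12,d-1)$ and $k=2(d-1)$.

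If $c$ is horizontal, then $c^{-1}c'$ has at most two nonzero singular values, both equal to $|c'|$. Hence $|(\operatorname{tr}c)'|\le2|c'|$, and so $\diam M\ge\delta_0(I,-I)\ge d+1$.
\end{example}

\section{Comparison with Riemannian distances}

In this section $m=1$. Until the end of the proof of Theorem \ref{T:one} we assume that the Riemannian Ricci curvature satisfies $\bRc\ge d\,g$, so that $M$ is compact. We do not assume that $HM$ bracket generates. Passing to a double cover if necessary, we may suppose that $VM$ is spanned by a unit vector field $U$, with flow $\phi_r$. This is harmless, since two points have lifts at the same Riemannian distance and horizontal paths project to horizontal paths.

\begin{definition}
For $j=0,1$ set $\tau_j=\sup\{|\tor(U,X)_j|:X\in HM,\ |X|=1\}$. Let $w$ be the maximal solution of
\[
w'=(1+\tau_0w)(1+\tau_1w),\qquad w(0)=0 .
\]
\end{definition}

Thus $VM$ is normal when $\tau_0=0$, and $g$ is $1$-normal when $\tau_1=0$. In either case $w$ exists for all positive times. It also exists on $[0,\pi]$ whenever $\tau_0,\tau_1<1/\pi$.

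We begin by making a path horizontal by sliding it along the flow. Put $\psi(r)=\int_0^re^{\tau_0t}\,dt$.

\begin{lemma}\label{L:shift}
Suppose $w$ exists on $[0,L]$ and $c\colon[0,1]\to M$ is a Lipschitz path of length at most $L$. Then the equation
\begin{equation}\label{E:shift}
s'=\ip{d\phi_{-s}(c')}{U},\qquad s(0)=0
\end{equation}
has a unique solution on $[0,1]$, and $\hat c(t)=\phi_{-s(t)}(c(t))$ is horizontal. If $l(t)$ is the length of $c|_{[0,t]}$, then
\begin{equation}\label{E:shiftbounds}
|\hat c'|\le e^{\tau_0|s|}|c'_0|,\qquad |s'|\le|c'_1|+\tau_1\psi(|s|)\,|c'_0|,\qquad |s|\le\psi(|s|)\le w(l).
\end{equation}
The shift $S(c)=s(1)$ is independent of the parametrization. It is continuous under uniform convergence of such paths with a common Lipschitz bound.
\end{lemma}

\begin{proof}
Equation \eqref{E:shift} says exactly that $\hat c'=d\phi_{-s}(c')-s'U$ is horizontal. For a vector $v$, let $\xi(r)=d\phi_r(v)$. Since $\nabla U=0$, we have $\nabla_r\xi=\tor(U,\xi_0)$. Hence
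\[
|\xi_0(r)|\le e^{\tau_0|r|}|v_0|,\qquad |\xi_1(r)|\le|v_1|+\tau_1\psi(|r|)\,|v_0| ,
\]
which gives the first two bounds. As $\psi'=1+\tau_0\psi$, the function $y=\psi(|s|)$ satisfies $y'\le(1+\tau_0y)(1+\tau_1y)\,l'$. This gives the third bound, and with it existence on all of $[0,1]$.

Suppose $c_n\to c$ uniformly with a common Lipschitz bound. The solutions $s_n$ are then bounded and equi-Lipschitz, and $c_n'\to c'$ weakly in charts. Since \eqref{E:shift} is linear in $c'$, every uniform limit of a subsequence of $s_n$ solves the equation for $c$. By uniqueness $s_n\to s$.
\end{proof}

If $c$ runs from $x$ to $\phi_r(y)$ and $S(c)=r$, then $\hat c$ runs from $x$ to $y$. We shall find such a path by alternately moving the endpoint and shortening. This is in the spirit of the deformations of paths used by Nabutovsky and Rotman \cite{NR}.

\begin{lemma}\label{L:cont}
Suppose $w$ exists on $[0,\pi]$, and some path of length at most $\pi$ from $x$ to $\phi_{r_0}(y)$ has shift at most $r_0$. Then for some $r\le r_0$ there is a path $c$ of length at most $\pi$ from $x$ to $\phi_r(y)$ with $S(c)=r$.
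\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{L:shift} and the Arzel\`a-Ascoli theorem, there is $\eta>0$ such that $w$ exists on $[0,\pi+\eta]$ and
\begin{itemize}
\item[$(*)$] for $r\le r_0$, no path of length at most $\pi+\eta$ from $x$ to $\phi_r(y)$ has shift $r$.
\end{itemize}
Call $r\le r_0$ good if some path of length at most $\pi$ from $x$ to $\phi_r(y)$ has shift at most $r$. We claim that if $r$ is good, then so is $r-\eta$.

Extend such a path by following $-U$ for time $\eta$. On the added piece $s'=-1$. So the class of paths from $x$ to $\phi_{r-\eta}(y)$ with length at most $\pi+\eta$ and shift at most $r-\eta$ is nonempty. By compactness it has a shortest member $c$, and $S(c)<r-\eta$ by $(*)$. Since $S$ is continuous, $c$ is not a uniform limit of shorter equi-Lipschitz paths with the same endpoints. Therefore $c$ is a Riemannian geodesic with nonnegative index form. As $\bRc\ge d\,g$ and $\dim M=d+1$, the second variation argument of Myers shows that $c$ has length at most $\pi$. This proves the claim.

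It follows that $r_0-j\eta$ is good for all $j\ge0$. This is impossible, since paths of length at most $\pi$ have shift at least $-w(\pi)$.
\end{proof}

\begin{theorem}\label{T:one}
Suppose $\dim VM=1$ and $\bRc\ge d\,g$.
\begin{enumerate}
\item[(a)] If $VM$ is normal, then for all $x,y\in M$
\[
\delta_0(x,y)^2\le\pi^2-e^{-2\pi\tau_1}\big(\pi-\delta_1(x,y)\big)^2 .
\]
In particular $\diam M\le\pi$, with equality if and only if $(M,g)$ is the unit sphere.
\item[(b)] If $g$ is $1$-normal and $\tau_0>0$, then $\diam M\le\sinh(\pi\tau_0)/\tau_0$.
\item[(c)] Whenever $w$ exists on $[0,\pi]$, we have $\diam M\le\pi+\tau_0\int_0^\pi w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Join $x$ to $y$ by a minimizing Riemannian geodesic, of length $\delta\le\pi$. Replacing $U$ by $-U$ changes the sign of all shifts, so we may assume that its shift is at most $0$. Extend it by following $-U$ for time $\pi-\delta$, and apply Lemma \ref{L:cont} with $r_0=\delta-\pi$. We obtain a path $c$ of length at most $\pi$ such that $\hat c$ joins $x$ to $y$ and $|S(c)|\ge\pi-\delta$. Parametrize $c$ by arc length.

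Part (c) follows from \eqref{E:shiftbounds}, as $e^{\tau_0|s|}=1+\tau_0\psi(|s|)\le1+\tau_0w$.

For (a), \eqref{E:shiftbounds} gives $\delta_0(x,y)\le a(c)$ and $|s'|\le|c'_1|+\tau_1|s|$. Hence $\pi-\delta\le e^{\pi\tau_1}\sigma(c)$. Since $a(c)^2+\sigma(c)^2\le\pi^2$ by Minkowski's inequality, the estimate follows. If $\diam M=\pi$, the estimate forces the Riemannian diameter to be $\pi$, so $M$ is the unit sphere by Cheng's theorem \cite{Cheng}. The converse holds because $\delta_0\ge\delta_1$.

For (b), set $y(t)=\exp\big(\tau_0\int_0^t|c'_1|\big)$. By \eqref{E:shiftbounds}, $|\hat c'|\le y|c'_0|$. The curve $\big(\tau_0\int_0^ty|c'_0|,\ y(t)\big)$ in the hyperbolic upper half-plane starts at $(0,1)$ and has speed $\tau_0$. The hyperbolic disc of radius $\pi\tau_0$ about $(0,1)$ is a Euclidean disc of radius $\sinh(\pi\tau_0)$ centred on the vertical axis. So $\tau_0\int y|c'_0|\le\sinh(\pi\tau_0)$.
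\end{proof}

\begin{remark}
Part (a) applies to the orthogonal complement of any nowhere vanishing Killing field. For a unit Killing field it reads $\delta_0^2\le\delta_1(2\pi-\delta_1)$. Parts (a) and (b) together cover all contact metric manifolds with $\bRc\ge d\,g$. For comparison, Wilking \cite{W} proved horizontal connectivity for Riemannian foliations under positive sectional curvature, and Shi \cite{S} obtained the bound $\pi$ for several classes of foliations of the round sphere.
\end{remark}

\begin{theorem}\label{T:sharp}
Suppose $\dim VM=1$, $g$ is strictly normal and $M$ has bounds $(\rho_1,\rho_2,\kappa)$. Then
\[
\diam M\le\pi\sqrt{\frac d{\rho_1}\Big(1+\frac{\kappa}{2\rho_2}\Big)} .
\]
Equality holds for the Hopf fibration of $S^{2n+1}$ for every $n\geq 1$. Conversely, if equality holds, then for $\ve=(\rho_2+\kappa/2)/\rho_1$ the manifold $(M,g_\ve)$ is a round sphere and $VM$ is tangent to a Hopf fibration.
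\end{theorem}

\begin{proof}
By \cite[Section 5]{H}, or O'Neill's formulas \cite[9.70]{Besse}, the Ricci curvature of $g_\ve$ is
\begin{equation}\label{E:Rc}
\bRc_\ve(A,A)=\mathcal R(A_0+\ve^{-1}A_1,A_0+\ve^{-1}A_1)-\frac1{2\ve}\sum_i|\tor(E_i,A_0)|^2 .
\end{equation}
This is at least $(\rho_1-\kappa/2\ve)\,g_\ve(A_0,A_0)+(\rho_2/\ve)\,g_\ve(A_1,A_1)$. For the stated $\ve$, both coefficients equal $\rho_1/(1+k/2)$. Now rescale $g_\ve$ and apply Theorem \ref{T:one}(a). Example \ref{X:Hopf} gives equality. Conversely, equality forces $g_\ve$ to be round, and a Killing field of constant length on a round sphere generates a Hopf fibration.
\end{proof}

\begin{corollary}\label{C:nearly}
Given $d,\rho_1,\rho_2,\kappa$ and $\eta>0$, there is $\tau>0$ with the following property. If $\dim VM=1$, $M$ has bounds $(\rho_1,\rho_2,\kappa)$ and $|\Theta|,|\nabla\Theta|\le\tau$, then $M$ is compact with finite fundamental group and
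\[
\diam M\le(1+\eta)\,\pi\sqrt{d(1+k/2)/\rho_1}.
\]
\end{corollary}

\begin{proof}
Fix $\ve$ as in Theorem \ref{T:sharp}. The general formulas for the Ricci curvature in \cite[Section 5]{H} differ from \eqref{E:Rc} by contractions of $\nabla\Theta$ and $\Theta\otimes\tor$. These are $O(\tau)$, as are $\tau_0$ and $\tau_1$. So Theorem \ref{T:one}(c) applies to a rescaling of $g_\ve$, and its bound tends to that of Theorem \ref{T:sharp} as $\tau\to0$. The topological conclusions are those of the classical Myers theorem.
\end{proof}

\section{Rectangles and Index Formulae}

We now allow any corank, and assume that $g$ is strictly normal and $VM$ is integrable. Then $\tor(A,B)=-[A_0,B_0]_1$, and locally the leaves of $VM$ are the totally geodesic fibres of a Riemannian submersion. Horizontal lifts of vector fields on the local base are called basic. If $X,Y$ are basic and $Z$ is vertical, then $\nabla_ZX=0$, $\nabla_XZ=[X,Z]$ and $\nabla_XY$ is basic. The local flow of $X$ maps leaves isometrically to leaves \cite[Chapter 9]{Besse}. The next two lemmas are standard.

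\begin{lemma}\label{L:fol}
Let $X,Y,X'$ be basic and $Z,Z'$ vertical.
\begin{enumerate}
\item[(a)] $R(X,Z)=0$, $R(Z,Z')X=0$ and $R(X,Y)X'$ is basic. The curvature tensor of the leaves is parallel in horizontal directions.
\item[(b)] $R(X,Y)Z=(\nabla_Z\tor)(X,Y)$.
\item[(c)] $\tor(X,Y)$ and $(\nabla_{X'}\tor)(X,Y)$ are Killing fields on each leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because basic fields are parallel along the leaves, and the flow of $X$ preserves the Levi-Civita connections of the leaves. For (b), the Jacobi identity gives
\[
R(X,Y)Z=[[X,Y]_1,Z]-\nabla_{[X,Y]_1}Z=-\nabla_Z[X,Y]_1 .
\]
The fields in (c) are vertical and lie in the Lie algebra generated by the basic fields. Every member of that algebra preserves $VM$ and $g_1$.
\end{proof}

\begin{lemma}[Blumenthal-Hebda \cite{BH}]\label{L:rect}
For a smooth path $c\colon[0,1]\to M$ there is a smooth map $\Gamma\colon[0,1]^2\to M$ with $\Gamma(t,t)=c(t)$, such that $\partial_t\Gamma(t,s)$ is horizontal and $\partial_s\Gamma(t,s)$ is vertical. It satisfies $\nabla_s\partial_t\Gamma=\nabla_t\partial_s\Gamma=0$. Consequently every piecewise smooth path $c$ from $x$ to $y$ satisfies
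\begin{equation}\label{E:rect}
\delta_\ve(x,y)^2\le a(c)^2+\sigma(c)^2/\ve .
\end{equation}
\end{lemma}

\begin{proof}
Wherever $\Gamma$ is defined, the two derivatives are equal since $\Theta=0$. One is horizontal and the other vertical, so both vanish. Hence
\[
\Gamma^*g_\ve=|c'_0(t)|^2dt^2+\ve^{-1}|c'_1(s)|^2ds^2 .
\]
This describes a Euclidean rectangle with sides $a(c)$ and $\sigma(c)/\sqrt\ve$, and its diagonal gives \eqref{E:rect}. A piecewise smooth path can be reparametrized to be smooth.

We recall the construction. Near the diagonal, let $\Gamma(\cdot,s)$ be the horizontal lift through $c(s)$ of the projection of $c$ to a local base. Then fill the squares of a fine grid in order of their distance from the diagonal, each time lifting a known horizontal edge through the points of a known vertical edge. Opposite edges have equal lengths, so all edges remain short and stay in a fixed compact set. Thus one mesh size suffices.
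\end{proof}

Fix $x\neq y$ and $\ve>0$, and let $c\colon[0,1]\to M$ be a minimizing $g_\ve$-geodesic from $x$ to $y$. Write $a=a(c)$ and $\sigma=\sigma(c)$. The index form of $c$ on horizontal fields was computed in \cite{BGKT}. We shall get more by observing that the rectangle of $c$ contains minimizers for a whole family of energies. These play the role of the time-dependent weights in the semigroup arguments of \cite{BG}.

A weight is a smooth function $\nu>0$ on $[0,1]$ with $\int\nu=\ve$. For paths $\gamma$ from $x$ to $y$, the Cauchy-Schwarz inequality and \eqref{E:rect} give
\[
\mathcal E_\nu(\gamma):=\int_0^1\Big(|\gamma'_0|^2+\frac{|\gamma'_1|^2}{\nu}\Big)dt\ \ge\ \delta_\ve(x,y)^2 .
\]
Put $A=\gamma'$ and $\lambda=A_0+A_1/\nu$. Consider a variation with fixed endpoints, parameter $r$ and variation field $W$. Then $\nabla_rA=v$, where $v=W'+\tor(W,A)$ and $W'$ is the covariant derivative along $\gamma$. So the first variation of $\frac12\mathcal E_\nu$ is $\int\ip\lambda v$, and the critical paths satisfy
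\begin{equation}\label{E:EL}
\lambda'=-J\lambda_0,\qquad\text{where }\ip{JX}{Y}=\ip{\lambda_1}{\tor(X,Y)}\text{ on }HM .
\end{equation}
Differentiate once more. At a critical path the terms containing $\nabla_rW$ form a first variation and drop out, so the second variation is
\begin{equation}\label{E:second}
\int_0^1\Big(|v_0|^2+\frac{|v_1|^2}\nu+\big\langle\lambda,\ R(W,A)W+(\nabla_W\tor)(W,A)+\tor(W,v)\big\rangle\Big)dt .
\end{equation}

Rescale the rectangle of $c$ so that $\Gamma$ is defined on $[0,1]\times[0,\ve]$ and $c(t)=\Gamma(t,\ve t)$. Set $u=\partial_t\Gamma$ and $p=\partial_s\Gamma$. The path $c$ minimizes $\mathcal E_\nu$ for $\nu\equiv\ve$. By \eqref{E:EL} and Lemma \ref{L:rect}, we have $|u|=a$ and $|p|=\sigma/\ve$ on the whole rectangle, and
\begin{equation}\label{E:equal}
\delta_\ve(x,y)^2=a^2+\sigma^2/\ve .
\end{equation}
For any weight $\nu$, the path $c_\nu(t)=\Gamma\big(t,\int_0^t\nu\big)$ has $A=u+\nu p$ and $\lambda=u+p$. Its energy $\mathcal E_\nu$ equals \eqref{E:equal}, so $c_\nu$ is a minimizer. These paths cover the interior of the rectangle, so \eqref{E:EL} and $\nabla_tp=0$ give $\nabla_sp=0$. Thus each $\Gamma(t,\cdot)$ is a geodesic in its leaf. It minimizes length there. Otherwise we could follow $\Gamma(\cdot,0)$ up to time $t$, take a shorter vertical path and continue along $\Gamma(\cdot,\ve)$, contradicting \eqref{E:rect} and \eqref{E:equal}.

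A test field is a piecewise smooth horizontal field $Y$ along $\Gamma$ with $\nabla_sY=0$ that vanishes for $t=0,1$. We set
\[
I(Y)=\int_0^1\Big(|\nabla_tY|^2+\ip u{R(Y,u)Y}+\big\langle p,\ \tor(Y,\nabla_tY)+(\nabla_Y\tor)(Y,u)\big\rangle\Big)dt .
\]
By Lemma \ref{L:fol}(a), $\nabla_s$ and $\nabla_t$ commute. So $u$, $Y$ and $\nabla_tY$ agree locally with basic fields along each $\Gamma(t,\cdot)$. A Killing field has constant inner product with the velocity of a geodesic. Hence, by Lemma \ref{L:fol}(a) and (c), the integrand of $I(Y)$ does not depend on $s$. Taking $W=Y$ along $c_\nu$ in \eqref{E:second} now gives the following.

\begin{lemma}\label{L:weight}
For every test field $Y$ and every weight $\nu$,
\[
I(Y)+\int_0^1\frac{|\tor(u,Y)|^2}{\nu}\,dt\ge0,
\]
where the integrand is evaluated along $c_\nu$.
\end{lemma}

We also need to exploit cancellation in $\tor(u,Y)$. By Lemma \ref{L:fol}(a), parallel transport in $t$ identifies the spaces of Jacobi fields of the leaves along the geodesics $\Gamma(t,\cdot)$. Call this common space $\mathcal J$. It has dimension $2m$, and we give it the norm $\|K\|^2=\ve^{-1}\int_0^\ve|K|^2ds$. By Lemma \ref{L:fol}(c), $t\mapsto\tor(u,Y)$ is a curve in $\mathcal J$.

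\begin{lemma}\label{L:cancel}
Divide $[0,1]$ into $N$ equal intervals. If $Y$ is a test field and $\tor(u,Y)$ has integral zero in $\mathcal J$ over each interval, then
\[
I(Y)+\frac{3\pi}{\ve N}\int_0^1\|\tor(u,Y)\|^2dt\ge0 .
\]
\end{lemma}

\begin{proof}
For $K,L\in\mathcal J$, the Wronskian $\omega(K,L)=\ip K{\nabla_sL}-\ip{\nabla_sK}L$ is constant in $s$. Let $f=\sin(\pi s/\ve)$ and $h=\sin(2\pi s/\ve)$. The index form of the leaf is nonnegative on $fK+hL$. After integration by parts, this says that
\[
0\le\int_0^\ve|f'K+h'L|^2ds-\omega(K,L)\int_0^\ve(fh'-hf')\,ds\le\frac{\pi^2}\ve\big(\|K\|+2\|L\|\big)^2+\frac83\,\omega(K,L).
\]
Replacing $(K,L)$ by $(\pm\mu K,L/\mu)$ and optimizing in $\mu>0$, we get
\begin{equation}\label{E:omega}
|\omega(K,L)|\le\frac{3\pi^2}\ve\|K\|\,\|L\| .
\end{equation}

Define $Z(t)\in\mathcal J$ by $Z(0)=0$ and $\nabla_tZ=\tor(u,Y)$. Then $Z$ vanishes at the endpoints of each interval. Use \eqref{E:second} along $c$, with $\nu\equiv\ve$ and $W=Y+Z$. Here $v=\nabla_tY+\ve\nabla_sZ$. By Lemma \ref{L:fol}(a) and (b), the integrand is that of $I(Y)$ plus
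\[
\ve\big(|\nabla_sZ|^2+\ip p{R(Z,p)Z}\big)+2\ip p{(\nabla_Z\tor)(Y,u)} .
\]
By the Jacobi equation the first term is $\ve\,\partial_s\ip Z{\nabla_sZ}$. By the Killing equation the second is $2\ip Z{\nabla_s\nabla_tZ}$. Their sum is
\[
(\partial_t+\ve\partial_s)\ip Z{\nabla_sZ}+\omega(Z,\nabla_tZ),
\]
and the first summand integrates to zero along $c$. Thus $I(Y)+\int\omega(Z,\nabla_tZ)\,dt\ge0$. Wirtinger's inequality on each interval gives $\int\|Z\|\,\|\nabla_tZ\|\le(\pi N)^{-1}\int\|\nabla_tZ\|^2$, and \eqref{E:omega} completes the proof.
\end{proof}

\begin{proposition}\label{P:index}
If $M$ has bounds $(\rho_1,\rho_2,\kappa)$, then for all $0<\ell\le1$ and all integers $N\ge1$,
\begin{align}
\rho_1a^2+\rho_2\frac{\sigma^2}{\ve^2}&\le\frac{\pi^2d}{\ell^2}+\frac{8\kappa\ell a^2}{\pi^2\ve},\label{E:I1}\\
\rho_1a^2+\rho_2\frac{\sigma^2}{\ve^2}&\le\pi^2d+\frac{\pi^2mN^3}2+\frac{12\kappa a^2}{\ve N}.\label{E:I2}
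\end{align}
\end{proposition}

\begin{proof}
Denote the left side by $\Lambda$. As in \cite{BGKT}, consider the horizontal solutions of $\nabla_tE=-\frac12JE$ along $s=0$, where $J$ is defined using $\lambda_1=p$. Extend them by $\nabla_sE=0$. Since $J$ is skew, they form a $d$-dimensional Euclidean space $\mathcal H$. For a unit $E\in\mathcal H$ and a function $\varphi(t)$ vanishing at $0$ and $1$, evaluating at $s=0$ gives
\begin{equation}\label{E:scalar}
I(\varphi E)=\int_0^1\Big(\varphi'^2-\varphi^2\Big[\ip{R(u,E)E}u+\ip p{(\nabla_E\tor)(u,E)}+\tfrac14|JE|^2\Big]\Big)dt .
\end{equation}
Summed over an orthonormal basis $E_i$ of $\mathcal H$, the bracket is $\mathcal R(u+p,u+p)\ge\Lambda$. Hence
\begin{equation}\label{E:trace}
\sum_iI(\varphi E_i)\le d\int\varphi'^2-\Lambda\int\varphi^2 .
\end{equation}

Take $\varphi=\sin(\pi t/\ell)$ on $[0,\ell]$ and $\varphi=0$ elsewhere. For any $\theta<1$ there is a weight with $\nu\ge\theta\ve\varphi/\int\varphi$. Lemma \ref{L:weight} then yields $\sum_iI(\varphi E_i)\ge-\kappa a^2\ve^{-1}(\int\varphi)^2$. With \eqref{E:trace}, this is \eqref{E:I1}.

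Next take $\varphi=\sin\pi t$. Let $\mathcal F\subseteq\mathcal H$ be the subspace of those $E$ for which $\varphi E$ satisfies the hypothesis of Lemma \ref{L:cancel}. Its codimension is at most $2mN$. Choose the basis $E_i$ adapted to $\mathcal F\oplus\mathcal F^\perp$. By Lemma \ref{L:cancel},
\[
\sum_{E_i\in\mathcal F}I(\varphi E_i)\ge-\frac{3\pi\kappa a^2}{\ve N}\int\varphi^2 .
\]
For the remaining directions we use the IMS localization formula. For $0\le j\le N$ let $\chi_j=\cos\frac\pi2(Nt-j)$ where $|Nt-j|\le1$, and $\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$ and $\sum\chi_j'^2=\pi^2N^2/4$ almost everywhere on $[0,1]$. So by \eqref{E:scalar},
\[
I(\varphi E_i)=\sum_jI(\chi_j\varphi E_i)-\frac{\pi^2N^2}4\int\varphi^2 .
\]
For each $j$ and $\theta<1$ there is a weight with $\nu\ge\theta\ve N/2$ on the support of $\chi_j$. Applying Lemma \ref{L:weight} with this weight, we obtain
\[
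\sum_{E_i\in\mathcal F^\perp}I(\varphi E_i)\ge-\Big(\frac{2\kappa a^2}{\ve N}+\frac{\pi^2mN^3}2\Big)\int\varphi^2 .
\]
As $3\pi+2<12$, these two estimates and \eqref{E:trace} give \eqref{E:I2}.
\end{proof}

\section{Diameter Estimates in Arbitrary Corank}

\begin{theorem}\label{T:general}
Suppose $g$ is strictly normal, $VM$ is integrable and $M$ has bounds $(\rho_1,\rho_2,\kappa)$. Then $M$ is compact with finite fundamental group, and
\[
\diam M\le\pi\sqrt{\frac d{\rho_1}}\ \min\Big\{1+110\frac\kappa{\rho_2},\ \sqrt2\,\Big(1+\frac{16\kappa}{\pi^2\rho_2}\Big)\Big\}.
\]
\end{theorem}

\begin{proof}
It suffices to prove the estimate, since it also applies to the universal cover. Multiplying $g_1$ by a constant multiplies $\rho_2$ and $\kappa$ by that constant. Multiplying $g$ by a constant divides all three bounds by it. We may therefore assume that $\rho_1=\rho_2=d$ and $\kappa=kd$. Put $b=8k/\pi^2$.

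Fix $x\ne y$ and set $f(z)=\delta_{1/z}(x,y)^2$. By \eqref{E:rect} and \eqref{E:equal},
\[
f(z)=\min_c\big(a(c)^2+z\,\sigma(c)^2\big)
\]
over all paths from $x$ to $y$. So $f$ is concave, and it increases to $\delta_0(x,y)^2$, which is finite by Chow's theorem. Where $f$ is differentiable, a minimizing $g_{1/z}$-geodesic has $\sigma^2=f'(z)$ and $a^2=f(z)-zf'(z)$. For small $z$, \eqref{E:I1} with $\ell=1$ gives $f(0+)\le a^2\le\pi^2/(1-bz)$. Hence $f(0+)\le\pi^2$.

\emph{The second bound.} Consider the Legendre transform
\[
G(T)=\sup_{z>0}\big(f(z)-zT\big),\qquad T\ge0 .
\]
It is continuous, convex and nonincreasing, with $G(0)=\delta_0(x,y)^2$ and $G(\infty)=f(0+)\le\pi^2$. If $T>0$ and $G'(T)=-z<0$, then $T$ lies between the one-sided derivatives of $f$ at $z$, and $G(T)=f(z)-zT$. We claim that then
\begin{equation}\label{E:G}
G(T)+z^2T\le\frac{\pi^2}{\ell^2}+b\ell z\,G(T),\qquad0<\ell\le1 .
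\end{equation}
Indeed, with $f(z)-zT$ in place of $G(T)$, this is \eqref{E:I1} whenever $T=f'(z)$. It passes to the one-sided derivatives by taking limits. It then holds between them, since it is affine in $T$ for fixed $z$.

Let $\alpha(r)=\sqrt{G(r^2)}$ and $q=-\alpha'$. We may suppose $\alpha(0)>\sqrt2\pi$. Then $\alpha(r_0)=\sqrt2\pi$ for some $r_0>0$, and by convexity $G'<0$ almost everywhere on $(0,r_0^2)$. There $q=zr/\alpha$. Dividing \eqref{E:G} by $\alpha^2$ and setting $L=\ell\alpha$, we find that for almost every $r\in(0,r_0)$,
\[
1+q^2\le\frac{\pi^2}{L^2}+\frac{bLq}r,\qquad0<L\le\sqrt2\pi .
\]
Choose $L=\sqrt2\pi$ if $q^2\le\frac12$, and $L=\pi\sqrt{3/(1+q^2)}$ otherwise. This gives $r\le b\pi\,h(q(r))$, where
\[
h(q)=\begin{cases}1,&q^2\le\frac12,\\[2pt] \frac{3\sqrt3}2\,q\,(1+q^2)^{-3/2},&q^2\ge\frac12.\end{cases}
\]
The function $h$ is nonincreasing, so the set $\{r<r_0:q(r)>t\}$ has measure at most $b\pi h(t)$. Therefore
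\[
\alpha(0)-\sqrt2\pi=\int_0^{r_0}q\,dr\le b\pi\int_0^\infty h=2\sqrt2\,b\pi .
\]
Thus $\delta_0(x,y)\le\sqrt2\pi(1+2b)$, which is the second bound.

\emph{The first bound.} For $k\ge1/100$ it follows from the second. So let $k<1/100$. The second bound then gives $a^2\le\delta_0(x,y)^2\le20.4$ for every minimizing $g_\ve$-geodesic. For $\ve\le1$ choose an integer $N$ with $\ve^{-1/4}\le N\le2\ve^{-1/4}$. By \eqref{E:I2} and \eqref{E:m},
\[
a^2+\frac{\sigma^2}{\ve^2}\le\pi^2+\frac{\pi^2kN^3}8+\frac{12ka^2}{\ve N}\le\pi^2+255k\,\ve^{-3/4}.
\]
The function $D(\ve)=f(1/\ve)$ is locally Lipschitz and nonincreasing. We have $D=a^2+\sigma^2/\ve$, and $-D'=\sigma^2/\ve^2$ almost everywhere. So the last inequality reads
\[
D-(1-\ve)D'\le\pi^2+255k\,\ve^{-3/4}.
\]
It follows that $D(\frac12)\le\pi^2+255\cdot2^{3/4}k$. It also follows that $-D'\le510k\,\ve^{-3/4}$ at almost every $\ve\le\frac12$ for which $D(\ve)\ge\pi^2$. Integrating,
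\[
\delta_0(x,y)^2=D(0+)\le\pi^2+1275\cdot2^{3/4}k\le\pi^2(1+220k)\le\pi^2(1+110k)^2 .\qedhere
\]
\end{proof}

Let $F(k)$ be the best constant in the inequality $\diam M\le F(k)\,\pi\sqrt{d/\rho_1}$, among all manifolds as in Theorem \ref{T:general}, of any dimension, with $\kappa/\rho_2\le k$.

\begin{theorem}\label{T:optimal}
For every $k>0$,
\[
1+\frac k{30}\le F(k)\le1+110k .
\]
In particular, Theorem \ref{T:sharp} does not extend to arbitrary corank, even if its bound is multiplied by an absolute constant.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{T:general}. Example \ref{X:Hopf} gives $F(2/n)\ge\sqrt{1+1/n}$. For $k\le2$ take $n=\lceil2/k\rceil\le4/k$, so that $F(k)\ge\sqrt{1+k/4}\ge1+k/9$. For $2\le k\le12$ take $n=1$, so that $F(k)\ge\sqrt2\ge1+k/30$. For $k\ge12$ let $d$ be the largest odd integer with $2(d-1)\le k$. By Example \ref{X:SO},
\[
F(k)\ge\frac{d+1}\pi\sqrt{\frac{d-1}d}\ge\frac d\pi\ge\frac{k/2-1}\pi\ge1+\frac k{30}.
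\]
The last statement follows because $\sqrt{1+k/2}=o(k)$ as $k\to\infty$.
\end{proof}

The constants $1/30$ and $110$ have not been optimized, and the exact bound for $m\ge2$ remains open. The corank in Example \ref{X:SO} grows with $k$, so a bound that involves $m$ could grow more slowly in $k$. A natural candidate, which reduces to Theorem \ref{T:sharp} when $m=1$ and to the theorem of Myers when $m=k=0$, is
\[
\diam M\le\pi\sqrt{(d+m-1)(1+k/2)/\rho_1}.
\]
We have neither a proof nor a counterexample. The argument of section 3 does not apply, since it depends on the fact that a point separates a line.

\end{document}
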